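\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{{\mathbb A}}
\newcommand{\aone}{{\mathbb A}^1}
\newcommand{\pone}{{\mathbb P}^1}
\newcommand{\ga}{{\mathbb G}_{\bf a}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\O}{{\mathcal O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{keylem}[thm]{Key Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{{\bf On cross products and \\ families of $\aone$-contractible varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
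\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Asok and Doran on the existence and moduli of smooth $\aone$-contractible varieties that are quasi-affine but not affine. Contractibility is obtained by solving one equation, $y=p\times w$, first for $y$ and then for $w$. The moduli come from finite subsets of the projective line. No invariant theory is used. The argument gives families with arbitrarily many parameters in every dimension $\geq 5$, where the original bound was $6$. If the affine closures are allowed to be singular, it gives such families in dimension $4$ too.
\end{abstract}

\begin{footnotesize}
\tableofcontents
\end{footnotesize}

\section{Introduction}
\subsubsection*{History and Motivation}
In 1990, Winkelmann found a free action of the additive group on ${\mathbb C}^5$ whose quotient is a smooth affine quadric with a plane removed (see \cite{Wi}). Asok and Doran recognized that such quotients are contractible in the homotopy theory of Morel and Voevodsky \cite{MV}. They showed that there are infinitely many of them in each dimension $\geq 4$, and that from dimension $6$ on they vary in families with as many parameters as one likes (see \cite{AD07} Theorems 5.1 and 5.3). Our purpose is to give a short proof of both statements, in the following form. The base field $k$ has characteristic $0$ in \cite{AD07}; here it need only be infinite.

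\begin{thm}[See Theorem \ref{thm:discrete}]
\label{thm:introdiscrete}
Let $m\geq 4$. There are pairwise non-isomorphic smooth $\aone$-contractible varieties $X_1,X_2,\ldots$ of dimension $m$, each the complement in a smooth affine variety of a smooth closed subscheme of pure codimension $2$. None of them is affine, so none is isomorphic to $\A^m$.
\end{thm}

\begin{thm}[See Theorem \ref{thm:moduli}]
\label{thm:intromoduli}
Let $m\geq 5$ and $n\geq 0$. There are a non-empty open subscheme $S\subset\A^n$ and a smooth morphism $f:X\to S$ of relative dimension $m$ with the following properties.
\begin{itemize}
\item[i)] The fibers $X_s$, $s\in S(k)$, are $\aone$-contractible, quasi-affine and not affine. No two of them are isomorphic, even over $\kbar$.
\item[ii)] The scheme $X$ is open in a scheme $\Xbar$ to which $f$ extends as a smooth (hence flat) affine morphism $\bar f:\Xbar\to S$. For $s\in S(k)$, the fiber $\Xbar_s$ is a smooth affine variety, and $\Xbar_s\setminus X_s$ is smooth of pure codimension $2$ in it.
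\end{itemize}
\end{thm}

The proof in \cite{AD07} starts from a group action, and must then construct the quotient and find its boundary. It does so with a theory of stability for unipotent groups, transfer to $SL_2$, and the Hilbert--Mumford criterion. Its parameters come from moduli of hyperbolic surfaces. The sequel \cite{AD08} follows the same route over arbitrary fields. Winkelmann's quadric has been treated explicitly several times (see \cite{AD08} Remark 3.3, \cite{PW} \S 3 and \cite{AO} \S 3.5). Further quasi-affine examples are obtained from homotopy purity in \cite{ADF} and \cite{ADO}. Families of \emph{affine} $\aone$-contractible varieties are now known as well (see \cite{DF}, \cite{DG} and \cite{ADWW}); distinguishing their members involves computing Makar-Limanov invariants.

We make two simplifications. First, we write down the quotient and its boundary at the outset, as a hypersurface $p\cdot y=0$ and its subscheme $p=0$. A vector orthogonal to a non-zero vector $p$ in $3$-space has the form $p\times w$, with $w$ unique up to adding a multiple of $p$. This fact takes the place of the theory in \S\S 3--4 and the appendix of \cite{AD07}. Second, we arrange for the boundary to be a cylinder over a punctured line, which can be recovered from its invertible functions. This takes the place of the hyperbolic surfaces, and saves a dimension. The resulting varieties are
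\[
\{\,x_1y_1+x_2y_2+g\,y_3=0\,\}\setminus\{\,x_1=x_2=g=0\,\},
\]
with $g=\prod_i(1-a_iy_3)$ in Theorem \ref{thm:introdiscrete} and $g=1-y_3h(x_3)$ in Theorem \ref{thm:intromoduli}.

\subsubsection*{Contents}
In \S\ref{s:prelim} we recall two standard lemmas. The cross product construction occupies \S\ref{s:cross}, and the two theorems are deduced in \S\ref{s:examples}. In \S\ref{s:comments}, which is not needed for their proofs, we show that part (i) of Theorem \ref{thm:intromoduli} also holds for $m=4$.

\subsubsection*{Conventions}
We fix an infinite field $k$ with algebraic closure $\kbar$. Schemes are separated and of finite type over $k$, and a variety is a geometrically integral scheme. A smooth scheme is \emph{$\aone$-contractible} if its map to $\Spec k$ is an $\aone$-weak equivalence in the sense of \cite{MV}. We use the Jacobian criterion in its relative form: a hypersurface $F=0$ in $\A^{m+1}\times S$ is smooth over $S$, of relative dimension $m$, wherever some partial derivative of $F$ along $\A^{m+1}$ is non-zero.

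\subsubsection*{Acknowledgements}
The overall strategy is borrowed. Deducing $\aone$-contractibility from an $\aone$-bundle whose total space is an affine space is the idea of \cite{AD07}. Distinguishing quotients by their boundaries goes back to \cite{Wi} \S 4, and was made rigorous in \cite{AD07}. Our equations generalize those of Winkelmann's example, and the fourfolds of Theorem \ref{thm:introdiscrete} already occur in \cite{AD08}; see Remark \ref{rem:comparison}. The use of units to cancel polynomial variables is classical (see, e.g., \cite{AHE}).

\section{Contractibility and boundaries}
\label{s:prelim}
We need one way to prove that a variety is $\aone$-contractible and one way to tell two varieties apart. Both are well known, and we include the proofs.

\begin{lem}[\cite{MV} \S 3.2 Example 2.3]
\label{lem:bundle}
Let $\pi:E\to X$ be a morphism of smooth schemes. Suppose $X$ is covered by open sets $U$ such that $\pi^{-1}(U)\cong U\times\aone$ over $U$. Then $\pi$ is an $\aone$-weak equivalence.
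\end{lem}

\begin{proof}
We induct on the size of a finite such cover $U_1,\ldots,U_r$. The case $r=1$ holds by construction of the $\aone$-homotopy category. In general, put $V=U_1\cup\dots\cup U_{r-1}$. Then $X$ is the homotopy pushout of $V\leftarrow V\cap U_r\to U_r$, and $E$ is the homotopy pushout of the preimages. By induction, $\pi$ is an $\aone$-weak equivalence over each of these three open sets.
\end{proof}

\begin{lem}
\label{lem:boundary}
Let $\Xbar$ be a normal affine variety, $Z$ a non-empty reduced closed subscheme of codimension $\geq 2$, and $X=\Xbar\setminus Z$. Then $X$ is not affine. If $X'=\Xbar{}'\setminus Z'$ is another such complement, every isomorphism $X\to X'$ extends to an isomorphism $\Xbar\to\Xbar{}'$ taking $Z$ onto $Z'$.
\end{lem}

\begin{proof}
On a normal variety, regular functions extend across closed subsets of codimension $\geq 2$ (see \cite{Ha} II Proposition 6.3A). The inclusion $X\hookrightarrow\Xbar$ is therefore the canonical morphism $X\to\Spec\Gamma(X,\O_X)$. This morphism is functorial in $X$, and it would be surjective if $X$ were affine.
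\end{proof}

\section{Hypersurfaces and cross products}
\label{s:cross}
In this section we construct the varieties and prove that they are $\aone$-contractible. We then give a condition under which their closures and boundaries are smooth.

\subsubsection*{A key lemma}
Fix $m\geq 4$, and give $\A^{m+1}$ the coordinates $x=(x_1,\ldots,x_{m-2})$ and $y=(y_1,y_2,y_3)$.

\begin{defn}
A triple of polynomials $p=(p_1,p_2,p_3)$ is \emph{admissible} if $p_1,p_2\in k[x]$, $p_3\in k[x,y_3]$, and $p_1,p_2,p_3,y_3$ have no common zero over $\kbar$. We then define subschemes of $\A^{m+1}$ by
\[
\Xbar_p=\{p_1y_1+p_2y_2+p_3y_3=0\},\qquad Z_p=\{p_1=p_2=p_3=0\},\qquad X_p=\Xbar_p\setminus Z_p.
\]
\end{defn}

\begin{keylem}
\label{lem:key}
If $p$ is admissible, there is a Zariski locally trivial $\aone$-bundle $\A^{m+1}\to X_p$. Consequently, $X_p$ is a smooth $\aone$-contractible variety of dimension $m$.
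\end{keylem}

\begin{proof}
Introduce new variables $w=(w_1,w_2,w_3)$, and let $E\subset\A^{m+1}\times\A^3$ be the closed subscheme defined by $y=p\times w$, that is, by
\begin{equation}
\label{eq:cross}
y_1=p_2w_3-p_3w_2,\qquad y_2=p_3w_1-p_1w_3,\qquad y_3=p_1w_2-p_2w_1.
\end{equation}

We first solve for $y$. The third equation expresses $y_3$ as a polynomial in $x$ and $w$. Once this is substituted into $p_3$, the other two do the same for $y_1$ and $y_2$. Thus $E\cong\A^{m+1}$, with coordinates $(x,w)$.

On $E$ we have $p\cdot y=p\cdot(p\times w)=0$. Moreover $p$ vanishes nowhere on $E$, since $p=0$ would force $y_3=0$, contrary to admissibility. So forgetting $w$ defines a morphism $\pi:E\to X_p$.

We now solve for $w$. The open sets $U_i=\{p_i\neq0\}\subset\Xbar_p$ cover $X_p$. Over $U_3$, the first two equations of \eqref{eq:cross} read
\[
w_2=\frac{p_2w_3-y_1}{p_3},\qquad w_1=\frac{p_1w_3+y_2}{p_3}.
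\]
They imply the third, because they give $p_1w_2-p_2w_1=-(p_1y_1+p_2y_2)/p_3=y_3$. Hence $\pi^{-1}(U_3)\cong U_3\times\aone$, with fiber coordinate $w_3$. Permuting the indices cyclically in this computation gives the same conclusion over $U_1$ and $U_2$.

Each $U_i\times\aone$ is thus open in $\A^{m+1}$, and $\pi$ is surjective, so $X_p$ is a smooth variety of dimension $m$. It is $\aone$-contractible by Lemma \ref{lem:bundle}.
\end{proof}

\begin{rem}
\label{rem:comparison}
The proof shows that $\pi$ is a torsor for the $\ga$-action $w\mapsto w+\lambda p$, so all our examples are quotients of affine space by free $\ga$-actions. For $m=4$, the triple $(x_1,x_2,1+y_3)$ gives Winkelmann's example. The six invariants listed for it in \cite{AD07} Remark 5.2 are, up to sign, the entries of $p$ and $p\times w$. The triples $(x_1,x_2,g(y_3))$ give the quotients that are analyzed by geometric invariant theory in the proof of \cite{AD08} Corollary 3.1.
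\end{rem}

\subsubsection*{Smooth closures}
\begin{prop}
\label{prop:smooth}
Let $g\in k[x_3,\ldots,x_{m-2},y_3]$ be non-constant. Suppose that $g\equiv1 \pmod{y_3}$, and that $g$ and $g'=\partial g/\partial y_3$ have no common zero over $\kbar$. Then $p=(x_1,x_2,g)$ is admissible, $\Xbar_p$ is a smooth affine variety, and
\[
Z_p\cong\{g=0\}\times\A^2\subset\A^{m-3}\times\A^2
\]
is non-empty, smooth, and of pure codimension $2$ in $\Xbar_p$. The variety $X_p$ is $\aone$-contractible, quasi-affine and not affine.
\end{prop}

\begin{proof}
The triple is admissible because $g\equiv 1\pmod{y_3}$. The derivatives of $F=x_1y_1+x_2y_2+gy_3$ with respect to $y_1,y_2,y_3$ are $x_1$, $x_2$ and $g+y_3g'$. Consider a geometric point with $F=x_1=x_2=0$. If $y_3=0$, the third derivative equals $1$. If $y_3\neq0$, then $g=0$ and the third derivative equals $y_3g'\neq0$. So $\Xbar_p$ is smooth of pure dimension $m$.

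The description of $Z_p$ is immediate, the coordinates on $\A^2$ being $y_1,y_2$. By the hypotheses on $g$, it shows that $Z_p$ is non-empty and smooth of pure dimension $m-2$. In particular $X_p$ is dense in $\Xbar_p$. The remaining assertions follow from Key Lemma \ref{lem:key} and Lemma \ref{lem:boundary}.
\end{proof}

\section{Examples: infinite collections and moduli}
\label{s:examples}
Each of the two theorems now comes from a choice of $g$ in Proposition \ref{prop:smooth}.

\subsubsection*{Boundaries with many components}
\begin{thm}
\label{thm:discrete}
Let $m\geq4$, and let $a_1,a_2,\ldots$ be distinct non-zero elements of $k$. For $d\geq1$, let $X_d$ be the variety attached to the triple $\bigl(x_1,x_2,\prod_{i=1}^d(1-a_iy_3)\bigr)$. Then the $X_d$ have all the properties stated in Theorem \ref{thm:introdiscrete}.
\end{thm}

\begin{proof}
Proposition \ref{prop:smooth} applies, and gives everything except that the $X_d$ are pairwise non-isomorphic. The boundary of $X_d$ is a disjoint union of $d$ copies of $\A^{m-2}$, so $X_d$ determines $d$ by Lemma \ref{lem:boundary}.
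\end{proof}

\subsubsection*{Boundaries with moduli}
For a non-zero polynomial $h(t)$, let $R(h)\subset\pone(\kbar)$ consist of $\infty$ and the roots of $h$. We need an $n$-parameter family of such sets in which \emph{no} two members are projectively equivalent. To get one, we let $n$ points move and hold enough others fixed.

\begin{lem}
\label{lem:points}
For every $n\geq0$, there are a non-empty open subscheme $S\subset\A^n$ and a monic polynomial $h\in\Gamma(S,\O_S)[t]$ of degree $2n+4$ with the following property. Each $h_s$, $s\in S(\kbar)$, has distinct roots, and if $\gamma R(h_s)=R(h_{s'})$ for some $\gamma\in PGL_2(\kbar)$, then $s=s'$.
\end{lem}

\begin{proof}
Choose a set $A\subset\pone(k)$ of $n+4$ points, one of which is $\infty$, and put
\[
T=\{\gamma\in PGL_2(\kbar) : |\gamma A\cap A|\geq3\}.
\]
The set $T$ contains the identity and is stable under inversion. Since a projective transformation is determined by its effect on three points, $T$ is finite and lies in $PGL_2(k)$. We may therefore choose $b\in k$ which is not in $TA$ and is not fixed by any non-identity element of $T$.

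For $s\in\A^n$ write $q_s=t^n+s_1t^{n-1}+\dots+s_n$. Let $S$ be the non-empty open set where $q_s$ has no multiple root and no root in the finite set $A\cup Tb\subset\pone(k)$. Define
\[
h_s=q_s\cdot(t-b)\prod_{a\in A\setminus\{\infty\}}(t-a),\qquad\text{so that}\qquad R(h_s)=A\sqcup\{b\}\sqcup\{q_s=0\}.
\]

Suppose $\gamma R(h_s)=R(h_{s'})$. Only $n+1$ points of $R(h_{s'})$ lie outside $A$, so at least three points of $\gamma A$ lie in $A$. Thus $\gamma\in T$. The point $\gamma b\in R(h_{s'})$ is not in $A$, since $b\notin TA$, and it is not a root of $q_{s'}$, by the definition of $S$. Hence $\gamma b=b$, and $\gamma$ is the identity. Then $q_s$ and $q_{s'}$ have the same roots, all simple, and $s=s'$.
\end{proof}

\begin{thm}
\label{thm:moduli}
Let $m\geq5$ and $n\geq0$. Take $S$ and $h$ as in Lemma \ref{lem:points}, and put $g=1-y_3h(x_3)$. Then the schemes
\[
\Xbar=\{x_1y_1+x_2y_2+gy_3=0\}\subset\A^{m+1}\times S,\qquad X=\Xbar\setminus\{x_1=x_2=g=0\},
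\]
with their projections to $S$, have all the properties stated in Theorem \ref{thm:intromoduli}.
\end{thm}

\begin{proof}
Where $g=0$ we have $\partial g/\partial y_3=-h(x_3)\neq0$. So Proposition \ref{prop:smooth} applies to the fiber over every point of $S$, and the derivatives computed in its proof show that $\Xbar\to S$ is smooth of relative dimension $m$. It remains only to distinguish the fibers, which we do over $\kbar$.

Let $s\in S(\kbar)$ and write $t=x_3$. The coordinate ring of the boundary $\Xbar_s\setminus X_s$ is a polynomial ring in $m-3$ variables over the domain
\[
B_s=\kbar[t,y_3]/(1-y_3h_s(t))=\kbar[t,1/h_s].
\]
All units of this polynomial ring lie in $B_s$. They generate $B_s$ as a $\kbar$-algebra, since they include $1/h_s$ and $t-a$ for any root $a$ of $h_s$. By Lemma \ref{lem:boundary}, an isomorphism $X_s\cong X_{s'}$ therefore induces an isomorphism $B_s\cong B_{s'}$, that is, an isomorphism of curves
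\[
\pone\setminus R(h_s)\cong\pone\setminus R(h_{s'}).
\]
This extends to an automorphism of $\pone$ taking $R(h_s)$ onto $R(h_{s'})$, and Lemma \ref{lem:points} gives $s=s'$.
\end{proof}

\section{Consequences and Comments}
\label{s:comments}
\subsubsection*{Families of dimension $4$}
When $m=4$, the boundary in Proposition \ref{prop:smooth} is geometrically a disjoint union of planes, and has no moduli. We can instead record the set $R(h_s)$ in a singularity of the closure.

\begin{prop}
\label{prop:four}
For every $n\geq0$, there is a smooth morphism $X\to S$ of relative dimension $4$, with $S\subset\A^n$ open and non-empty, that satisfies part (i) of Theorem \ref{thm:intromoduli}.
\end{prop}

\begin{proof}
Take $S$ and $h$ as in Lemma \ref{lem:points}, and put $e=2n+5$. The binary form $H_s=x_2^eh_s(x_1/x_2)$ has degree $e$, and its zeros are the $e$ points of $R(h_s)$. The triple
\[
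p=\bigl(x_1^{e+1},\ x_2^{e+1},\ H_s+(1-y_3)^{e+1}\bigr)
\]
is admissible for each $s$. Let $F=p\cdot y$, and define $X\subset\A^5\times S$ by $F=0$, $p\neq0$. We have $\partial F/\partial y_i=p_i$ for $i=1,2$. At a point of $X$ where both vanish, $p_3\neq0$, so $y_3=0$ and $\partial F/\partial y_3=p_3\neq0$. Thus $X\to S$ is smooth. Its fibers are $\aone$-contractible varieties by Key Lemma \ref{lem:key}.

Now work over $\kbar$. The complement of $X_s$ in the hypersurface $\Xbar_s=\{F_s=0\}$ is the plane $Z=\{x_1=x_2=0,\ y_3=1\}$. So $\Xbar_s$ is irreducible and smooth in codimension $1$, hence normal by Serre's criterion, and Lemma \ref{lem:boundary} applies. In particular $X_s$ is not affine.

If $\mathfrak m\subset\kbar[x,y]$ is the ideal of any closed point of $Z$, then $F_s\equiv H_s\pmod{\mathfrak m^{e+1}}$. The tangent cone of $\Xbar_s$ at that point is therefore the union of the $e$ hyperplanes $\{H_s=0\}$ in the Zariski tangent space $\kbar^{\,5}$. These hyperplanes span a pencil, in which they form the subset $R(h_s)$. An isomorphism $X_s\cong X_{s'}$ extends to the closures and preserves $Z$, so it induces a linear isomorphism between two such tangent cones. Hence $R(h_s)$ and $R(h_{s'})$ are projectively equivalent, and $s=s'$.
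\end{proof}

This argument depends on the closures being singular, and we do not know the answer to the following.

\begin{question}
Does Theorem \ref{thm:intromoduli} hold for $m=4$ with part (ii) included?
\end{question}

\end{document}
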